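\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem*{thmx}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Quotient graphs of Sturmian colorings]{Quotient graphs of Sturmian colorings of regular trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we give a short, self-contained proof of the theorem of Kim and Lim on Sturmian colorings of regular trees. The quotient graph of such a coloring is a ray or a line with loops allowed, it is a ray when the coloring has bounded type, and two edge-indexed rays account for the eventually periodic colorings.

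The main step is to count the classes of colored balls whose centers form finitely many orbits. This count replaces the analysis of maximal types in the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the $k$-regular tree, $k\ge 2$, and let $\phi:VT\to\A$ be a coloring of its vertices. The subword complexity $b(n)$ of $\phi$ counts the colored balls of radius $n$ up to isomorphism.

Kim and Lim \cite{KL} introduced this invariant with a view to commensurators of tree lattices \cite{LMZ}. In analogy with the theorem of Morse and Hedlund for words \cite{MH}, they proved that $b$ is bounded for periodic colorings and strictly increasing for all others. The slowest possible growth for a non-periodic coloring is therefore $b(n)=n+2$, and colorings with this complexity are called \emph{Sturmian}.

The main theorem of \cite{KL} describes the quotient graph of a Sturmian coloring. Its proof for colorings of bounded type rests on the maximal type of a vertex. One shows in turn that every vertex has a maximal type, that special balls occur with bounded gaps, that the maximal type determines the orbit, and that it changes by at most one along an edge. Eventually periodic colorings are then studied through subtrees that occur only once and an auxiliary edge-indexed graph. The theorem is the starting point of the continued fraction algorithm in \cite{KL2}, and its extension to quasi-Sturmian colorings \cite{KLLS} again goes through maximal types.

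Our purpose is to prove the theorem without these steps. The terms in the statement are recalled in Section~\ref{sec:balls}.

\begin{thmx}
Let $\phi$ be a Sturmian coloring of $T$ and let $\G$ be the group of all color-preserving automorphisms, so that $\phi$ is the lifting of a coloring of $X=\G\bs T$.
\begin{enumerate}
\item The graph $X$ is a ray or a bi-infinite line, in which each vertex may carry a loop.
\item If $\phi$ is of bounded type, then $X$ is a ray, again with loops allowed.
\item If $\phi$ is eventually periodic, then it is of bounded type and $X$ is one of the two edge-indexed graphs below. Conversely, if $X$ is one of these graphs, and if $k\ge3$ or $\phi$ is of bounded type, then $\phi$ is eventually periodic.
\end{enumerate}
\end{thmx}

\begin{center}
\begin{tikzpicture}
\draw (0,0)--(7.2,0);
\node at (7.7,0) {$\cdots$};
\draw (-.3,0) circle (.3);
\node at (-.85,0) {\small $1$};
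\foreach \x in {0,2,4,6} {
  \fill (\x,0) circle (2pt);
  \node[below] at (\x+.6,0) {\small $k-1$};}
\foreach \x in {2,4,6} {\node[below] at (\x-.25,0) {\small $1$};}

\draw (0,-1.2)--(7.2,-1.2);
\node at (7.7,-1.2) {$\cdots$};
\foreach \x in {0,2,4,6} {\fill (\x,-1.2) circle (2pt);}
\node[below] at (.3,-1.2) {\small $k$};
\foreach \x in {2,4,6} {
  \node[below] at (\x-.25,-1.2) {\small $1$};
  \node[below] at (\x+.6,-1.2) {\small $k-1$};}
\end{tikzpicture}
\end{center}

In \cite[Section 3.2]{KL}, the converse in (3) concerns the ray constructed for colorings of bounded type, so it is covered by our statement. We show that bounded type is automatic there when $k\ge3$. For $k=2$ it has to be assumed (Example~\ref{ex:line}).

We regard the colored $n$-balls as a sequence of partitions of $VT$ in which one class splits in two at each step. The same point of view appears for rooted Sturmian trees in the slow automata of Berstel, Boasson, Carton and Fagnot \cite{BBCF}, and for finite graphs in the work of Kiefer and McKay on color refinement \cite{KM}.

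The new ingredient is the following count. Call a class small if it consists of finitely many orbits. Each step creates at most one more small class. On the other hand, once a small class has appeared, each step makes one more sphere around it recognizable, and these spheres are small. The spheres thus use up all the small classes, so none of them can ever split, and $X$ is a ray. The same count also gives the periodicity needed in (3). For colorings of unbounded type we keep the local argument of \cite[Section 3.3]{KL}, in a shortened form. No result of \cite{KL} is assumed.

\section{Colored balls and orbits}\label{sec:balls}

In this section $\phi$ is any coloring of $T$, and $\G$ is its group of color-preserving automorphisms. An \emph{orbit} is an orbit of $\G$ in $VT$. We write $B_n(x)$ for the ball of radius $n$ around a vertex $x$.

\subsection{Classes of vertices and the quotient graph}

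\begin{definition}
For $n\ge0$, two vertices $x,x'$ are \emph{$n$-equivalent}, written $x\sim_n x'$, if some color-preserving isomorphism $B_n(x)\to B_n(x')$ sends $x$ to $x'$. The equivalence classes are the \emph{$n$-classes}, and $b(n)$ is their number. By convention, $VT$ is the only $(-1)$-class.
\end{definition}

Every $n$-class is a union of $(n+1)$-classes, and also a union of orbits. By restricting an isomorphism of $(n+1)$-balls, we see that for $n\ge0$,
\begin{equation}\label{eq:nbr}
\begin{gathered}
\text{if $x\sim_{n+1}x'$, then there is a bijection $y\mapsto y'$ from the}\\
\text{neighbors of $x$ to the neighbors of $x'$ such that $y\sim_n y'$.}
\end{gathered}
\end{equation}

A partition of $VT$ is \emph{equitable} if any two vertices in the same part have equally many neighbors in each part. The next lemma is standard (compare \cite{Bass}, \cite{HNP}).

\begin{lemma}\label{lem:equitable}
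Given an equitable partition of $VT$, let $G$ be the group of automorphisms of $T$ that preserve every part. For any parts $C$ and $D$, possibly equal, $G$ is transitive on $C$ and on the oriented edges from $C$ to $D$.
\end{lemma}

\begin{proof}
Let $[x,y]$ and $[x',y']$ be oriented edges from $C$ to $D$. Put $g(x)=x'$, $g(y)=y'$ and extend $g$ outward as follows. Suppose that $g$ is defined at a vertex $v$ and at exactly one of its neighbors $u$. By equitability, the neighbors of $v$ other than $u$ can be matched with the neighbors of $g(v)$ other than $g(u)$ so that matched vertices lie in the same part. This defines $g$ on them. The resulting map $T\to T$ is locally bijective, hence an automorphism, and it belongs to $G$.

Given $x,x'\in C$ and any neighbor $y$ of $x$, equitability provides a suitable $y'$. So $G$ is also transitive on $C$.
\end{proof}

\begin{lemma}\label{lem:orbits}
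Two vertices lie in the same orbit if and only if they are $n$-equivalent for all $n$. For any orbits $C$ and $D$, the group $\G$ is transitive on the oriented edges from $C$ to $D$.
\end{lemma}

\begin{proof}
Partition $VT$ by the relation of being $n$-equivalent for all $n$, and let $x,x'$ lie in the same part. For $n$ large, any two $n$-equivalent vertices among the finitely many neighbors of $x$ and $x'$ lie in the same part. Hence the partition is equitable by \eqref{eq:nbr}. Its parts are monochromatic and $\G$-invariant, so the group $G$ of Lemma~\ref{lem:equitable} is $\G$.
\end{proof}

Thus the connected graph $X=\G\bs T$, whose vertices are the orbits, has no multiple edges. The \emph{index} $i(C,D)$ is the number of neighbors in $D$ of a vertex of $C$; in the figure it is written next to $C$. There is an edge between $C$ and $D$ when $i(C,D)>0$, and it is called a loop when $C=D$.

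\subsection{Type sets and eventually periodic colorings}

The following notions are those of \cite{KL}.

\begin{definition}
An $n$-class is \emph{special} if it is not an $(n+1)$-class. The \emph{type set} $\Lambda_x$ consists of the $n\ge0$ for which the $n$-class of $x$ is special. The coloring is of \emph{bounded type} if some $\Lambda_x$ is finite, and of \emph{unbounded type} otherwise.
\end{definition}

By Lemma~\ref{lem:orbits}, $\phi$ is of bounded type if and only if some orbit is an $n$-class for some $n$.

\begin{definition}
A coloring is \emph{periodic} if it is invariant under a group of automorphisms of $T$, not necessarily discrete, with finitely many orbits on $VT$. It is \emph{eventually periodic} if there is a finite subtree $K$ such that its restriction to each component of $T-K$ extends to a periodic coloring of $T$.
\end{definition}

The next lemma is a variant of the observation in \cite[Section 2.2]{KL} that some colored ball occurs only finitely often.

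\begin{lemma}\label{lem:finite}
If $\phi$ is eventually periodic and $b$ is unbounded, then $\phi$ is of bounded type and every orbit is finite.
\end{lemma}

\begin{proof}
There are finitely many components of $T-K$, and the periodic extension of each has bounded complexity. A ball disjoint from $K$ lies in one component. So the centers of the $n$-balls disjoint from $K$ fall into at most $N$ of the $n$-classes, with $N$ independent of $n$. If $b(n)>N$, some $n$-class $F$ therefore lies within distance $n$ of $K$, and is finite. It can split only finitely many times, so $\phi$ is of bounded type. Since $\G$ preserves the distance to $F$, every orbit is finite.
\end{proof}

\section{Quotient graphs of Sturmian colorings}

From now on $\phi$ is Sturmian, that is, $b(n)=n+2$ for all $n\ge-1$. Equivalently, for each $n\ge-1$ there is exactly one special $n$-class, and it is the union of two $(n+1)$-classes, which we call its \emph{halves}. In particular, there are infinitely many orbits.

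\subsection{Colorings of bounded type}

Call a set of vertices \emph{small} if it meets only finitely many orbits. The set $VT$ is not small. The neighbors of a small set form a small set, because an orbit is adjacent to at most $k$ orbits.

If $\phi$ is of bounded type, then some class is small. Let $m\ge0$ be the least integer for which there is a small $m$-class, and let $D_0$ be such a class. Let $D_j$ be the set of vertices at distance $j$ from $D_0$.

\begin{proposition}\label{prop:count}
Let $\phi$ be of bounded type. For every $r\ge0$, the small $(m+r)$-classes are exactly $D_0,\dots,D_r$. Consequently, the sets $D_j$ are the orbits, and $X$ is the ray $D_0,D_1,D_2,\dots$ with loops allowed.
\end{proposition}

\begin{proof}
Passing from $n$-classes to $(n+1)$-classes replaces one class by its two halves, and if both halves are small then so is that class. Hence the number of small classes grows by at most one at each step. There is no small $(m-1)$-class, so there are at most $r+1$ small $(m+r)$-classes.

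Each $D_j$ is small, by induction on $j$. It is nonempty, since otherwise $VT=D_0\cup\dots\cup D_{j-1}$ would be small. For $j\le r$ it is a union of $(m+r)$-classes, because the colored ball $B_{m+r}(x)$ shows which vertices within distance $r$ of $x$ belong to the $m$-class $D_0$.

So $D_0,\dots,D_r$ are $r+1$ disjoint nonempty unions of small $(m+r)$-classes, of which there are at most $r+1$. This proves the first assertion. In particular, $D_j$ is an $n$-class for every $n\ge m+j$, so it is an orbit by Lemma~\ref{lem:orbits}. Finally, distinct sets $D_i$ and $D_j$ are adjacent exactly when $|i-j|=1$.
\end{proof}

This proves part (2) of the Theorem.

\begin{remark}
By the proposition, $m+j$ is the least $n$ for which $D_j$ is an $n$-class. Hence $\max\Lambda_x=m+j-1$ for $x\in D_j$, where $\max\emptyset=-1$. This recovers the labeling of the ray by maximal types in \cite{KL}.
\end{remark}

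\subsection{Eventually periodic Sturmian colorings}

Call $\phi$ \emph{radial} if there is a set $D_0$, consisting of one vertex or of two adjacent vertices, such that the orbits are the sets $D_j$ of vertices at distance $j$ from $D_0$. When $\phi$ is also of bounded type, this notation agrees with the previous one, since a ray has only one end vertex.

The coloring is radial if and only if $X$ is one of the two graphs in part (3) of the Theorem. Indeed, a radial coloring clearly has those indices. Conversely, suppose that $X$ is one of those graphs, with vertices $D_0,D_1,\dots$ from left to right. For $j\ge1$, a vertex of $D_j$ has only one neighbor in $D_0\cup\dots\cup D_j$. So a geodesic with both ends in $D_0$ stays in $D_0$, as one sees at its farthest point from $D_0$. Since $i(D_0,D_0)\le1$, the set $D_0$ is one vertex or two adjacent vertices.

\begin{proposition}\label{prop:radial}
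If $\phi$ is eventually periodic, then it is of bounded type and radial.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:finite}, Proposition~\ref{prop:count} applies and $D_0$ is finite. The smallest subtree $H$ containing $D_0$ is finite and $\G$-invariant. It has a vertex $u$ of degree at most one in $H$, and $u\in D_0$ by minimality. Since $k\ge2$, the vertex $u$ has a neighbor outside $H$, which lies in $D_1$. The whole orbit $D_1$ is then disjoint from $H$, and as $H$ is connected, its vertex set is $D_0$. By transitivity, all vertices of $H$ have degree at most one in $H$. So $H$ is a vertex or an edge.
\end{proof}

For the converse we use, as in \cite[Section 3.2]{KL}, that outside an exceptional set an $m$-ball determines the $(m+1)$-ball. Here this comes directly from the count, and the pigeonhole argument of \cite{MH} finishes the proof.

\begin{proposition}\label{prop:converse}
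If $\phi$ is radial and of bounded type, then it is eventually periodic.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:count}, $D_1$ is an $(m+1)$-class but not an $m$-class, so it is a half of the special $m$-class. Hence $m$-equivalent vertices outside $D_1$ are $(m+1)$-equivalent.

Let $c_j$ be the $m$-class containing $D_j$. For $j\ge2$, it follows from \eqref{eq:nbr} that $c_j$ determines the multiset of $m$-classes of the neighbors of a vertex of $D_j$. This multiset consists of $c_{j-1}$ once and $c_{j+1}$ repeated $k-1$ times. Thus the pair $(c_{j-1},c_j)$ determines $c_{j+1}$, by a rule independent of $j\ge2$. There are finitely many pairs, so the sequence $(c_j)$ is eventually periodic. In particular, there are integers $J,p\ge1$ and a $p$-periodic map $w:\Z\to\A$ such that $D_j$ has color $w(j)$ for all $j\ge J$.

Let $K$ be the finite subtree with vertex set $D_0\cup\dots\cup D_{J-1}$, and let $U$ be a component of $T-K$. It contains one vertex $u_0$ of $D_J$, and each vertex $v$ of $U$ lies in $D_{J+d(v,u_0)}$. Choose a geodesic ray $u_0,u_1,\dots$ with $u_1\in K$. For $v\in VT$, put
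\[
h(v)=J-i+d(v,u_i),\qquad\text{where $u_i$ is the vertex of the ray nearest to $v$.}
\]
Every vertex $v$ has one neighbor of height $h(v)-1$ and $k-1$ neighbors of height $h(v)+1$. The partition of $VT$ by the value of $h$ modulo $p$ is therefore equitable. By Lemma~\ref{lem:equitable}, the coloring $w\circ h$ is periodic, and it agrees with $\phi$ on $U$.
\end{proof}

\begin{lemma}\label{lem:three}
If $\phi$ is radial and $k\ge3$, then $\phi$ is of bounded type.
\end{lemma}

\begin{proof}
Fix $o\in D_0$. By Lemma~\ref{lem:orbits}, there is an $n$ such that no vertex of $D_1\cup D_2$ is $n$-equivalent to $o$. Then each neighbor of $o$ has exactly one neighbor $n$-equivalent to $o$. If $x\sim_{n+2}o$, two applications of \eqref{eq:nbr} show that the same holds for each neighbor of $x$.

If such an $x$ were in $D_j$ with $j\ge1$, its neighbor in $D_{j-1}$ would have at least $k-1\ge2$ neighbors in $D_j$, all $n$-equivalent to $o$. Hence the $(n+2)$-class of $o$ is the orbit $D_0$.
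\end{proof}

Propositions~\ref{prop:radial} and \ref{prop:converse} and Lemma~\ref{lem:three} prove part (3) of the Theorem. The following example, which is not used in the proof, explains the proviso for $k=2$.

\begin{example}\label{ex:line}
Identify the $2$-regular tree with $\Z$, take an irrational $\theta\in(0,1)$, and put
\[
\phi(i)=\lfloor (i+\tfrac12)\theta\rfloor-\lfloor (i-\tfrac12)\theta\rfloor .
\]
This is a Sturmian word with $\phi(-i)=\phi(i)$. It has $2n+2$ factors of length $2n+1$ \cite[Chapter 2]{Lo}, and exactly two of them are palindromes \cite{DP}. Counting factors up to reversal gives $b(n)=n+2$.

On each half-line the letter $1$ has the irrational frequency $\theta$. So $\phi$ is not eventually periodic, and no nontrivial translation preserves it. Hence $\G=\{\pm\mathrm{id}\}$, and $X$ is the second graph in part (3).
\end{example}

\subsection{Colorings of unbounded type}

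The idea of the last proof, which compares three consecutive radii, is due to Kim and Lim \cite[Section 3.3]{KL}.

\begin{proposition}\label{prop:local}
If $\Lambda_x$ is infinite, then $B_1(x)$ meets at most three orbits.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orbits}, we can choose $n\ge1$ in $\Lambda_x$ so large that $(n-1)$-equivalent vertices of $B_2(x)$ lie in the same orbit. Then, for each $\ell\in\{n-1,n,n+1\}$, the special $\ell$-class meets $B_1(x)$ in at most one orbit. The second of these classes contains $x$, so it suffices to show that every neighbor $y$ of $x$ lies in one of the three.

If $y$ does not, its $(n-1)$-class is an $(n+2)$-class. Let $x'\sim_n x$. By \eqref{eq:nbr}, $x'$ has a neighbor $y'\sim_{n-1}y$, and hence $y'\sim_{n+2}y$. By \eqref{eq:nbr} again, $y$ has a neighbor $x''\sim_{n+1}x'$. Now $x''\in B_2(x)$ and $x''\sim_n x$, so $x''$ lies in the orbit of $x$. Therefore $x'\sim_{n+1}x$. As $x'$ was arbitrary, this contradicts $n\in\Lambda_x$.
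\end{proof}

If $\phi$ is of unbounded type, Proposition~\ref{prop:local} applies to every vertex. So each vertex of the infinite connected graph $X$ has at most two neighbors other than itself, and $X$ is a ray or a bi-infinite line with loops allowed. Together with Proposition~\ref{prop:count}, this gives part (1) and completes the proof of the Theorem.

\end{document}
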